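\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Span}{\operatorname{span}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A short proof of rational jet dependence]{A short proof of rational
jet dependence for formal equivalences of $1$-infinite type hypersurfaces
in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{32H12, 32V20}

\begin{abstract}
Let $(M,p)$ be a real-analytic or formal hypersurface of $1$-infinite type
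in $\C^2$. Kowalski proved that the formal equivalences with source $(M,p)$
are rational functions of their jets at $p$, of an order depending on
$(M,p)$ alone. We give a short, self-contained proof of this theorem. The
explicit reflection formulas and determinant computations are replaced by
the fact that a high power of a nonconstant power series cannot carry a
nonzero element of a fixed finite-dimensional space back into that space.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{formal mapping} $H:(\C^2,p)\to(\C^2,\hat p)$ is a pair of formal
power series in $Z-p$ with constant term $\hat p$. Its Taylor coefficients
of orders $1$ through $k$ make up its \emph{$k$-jet} $j^k_p(H)$, a point of
the complex vector space $J^k(\C^2,\C^2)_{p,\hat p}$. The mapping is
\emph{invertible} when its Jacobian determinant at $p$ is nonzero, and we
write $G^k(\C^2)_{p,\hat p}$ for the set of $k$-jets of such mappings.

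Let $(M,p)$ and $(\hat M,\hat p)$ be germs of real-analytic hypersurfaces
with defining functions $\rho$ and $\hat\rho$. An invertible formal mapping
$H$ is a \emph{formal equivalence} between them if the series
$\hat\rho(H(Z),\bar{H(Z)})$ is a multiple of $\rho(Z,\bar Z)$. These
mappings form a set $\F(M,p;\hat M,\hat p)$. When the two germs coincide,
this set is the \emph{formal stability group} $\Aut(M,p)$.

We are concerned with germs of \emph{$1$-infinite type}. These are the germs
which, in suitable holomorphic coordinates $(z,w)$ centered at $p$, have an
equation $\Im w=\Theta(z,\bar z,\Re w)$ with
\begin{equation}\label{eqn:Theta}
  \Theta(z,0,s)\equiv\Theta(0,\chi,s)\equiv\Theta(z,\chi,0)\equiv0,
  \qquad \Theta_s(z,\chi,0)\not\equiv0 .
\end{equation}
Our purpose is to give a simple proof of the main theorem of Kowalski's
paper \cite{Kow05}.

\begin{thm}[Kowalski]\label{thm:main}
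For each germ $(M,p)$ of a real-analytic hypersurface of $1$-infinite type
in $\C^2$ there is an integer $k\ge1$ with the following property. If
$(\hat M,\hat p)$ is formally equivalent to $(M,p)$, then there are
$\C^2$-valued holomorphic polynomials $p_\alpha$ on
$J^k(\C^2,\C^2)_{p,\hat p}$ and integers $\ell_\alpha\ge0$ such that
\[
  H(Z)=\sum_\alpha
  \frac{p_\alpha\big(j^k_p(H)\big)}{q\big(j^k_p(H)\big)^{\ell_\alpha}}
  \,(Z-p)^\alpha
  \qquad\text{for all } H\in\F(M,p;\hat M,\hat p).
\]
Here $q$ is the polynomial given by
$q(j^k_p(H))=\det\frac{\partial H}{\partial Z}(p)\neq0$.
\end{thm}

The applications given in \cite{Kow05}, to finite determination and to the
structure of the stability group, may be summarized as follows.

\begin{thm}[Kowalski]\label{thm:applications}
With $(M,p)$ and $k$ as above, and for any $(\hat M,\hat p)$, the map
$j^k_p$ is injective on $\F(M,p;\hat M,\hat p)$, and its image is a
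(possibly empty) real algebraic submanifold of $G^k(\C^2)_{p,\hat p}$. It
identifies $\Aut(M,p)$ with a real algebraic Lie subgroup of
$G^k(\C^2)_{p,p}$.
\end{thm}

Results of this kind begin with the work of E.~Cartan \cite{Car} and of
Chern and Moser \cite{CM} on Levi nondegenerate hypersurfaces, where
$2$-jets suffice. For finitely nondegenerate manifolds of finite type, jet
parametrizations were constructed by Zaitsev \cite{Zai} and by Baouendi,
Ebenfelt, and Rothschild \cite{BER97}, \cite{BER99}; the last paper
establishes rational dependence. At points of infinite type $2$-jets need
not suffice \cite{Kow02}. Ebenfelt, Lamel, and Zaitsev \cite{ELZ03} showed,
however, that the local biholomorphisms of any Levi nonflat real-analytic
hypersurface in $\C^2$ are determined by some finite jet. In the
$1$-infinite type case, Juhlin and Lamel \cite{JL} later proved that formal
equivalences converge (we rely on the account of their work in \cite{ELZ15}
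and \cite{EKL}). When moreover $\Theta_{z\chi s}(0)\ne0$, normal forms are
given in \cite{ELZ15} and \cite{EKL}, subject to a nonresonance condition.

The heart of Theorem \ref{thm:main} is that free parameters enter the
expansion of $H$ in powers of $w$ at only finitely many orders $n$. In
\cite{Kow05} this is shown by solving the $n$-th order equation explicitly,
in several cases distinguished by three invariants of $M$, and then
computing the leading term in $n$ of a determinant of size $2$, $3$, or $4$.
In \cite{ELZ15} the exceptional orders likewise appear as roots of a
characteristic polynomial, computed from the $7$-jet of $\Theta$.

Our argument needs neither computation. A nonzero solution of the
homogeneous $n$-th order equation exhibits the $n$-th power of a fixed
nonconstant series as a quotient of two elements of a finite-dimensional
space \emph{which does not depend on $n$}. For reasons of degree, this is
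impossible when $n$ is large (Lemma \ref{lem:powers}). Linear duality (Lemma
\ref{lem:duality}) then turns uniqueness into a polynomial recursion, so
the inhomogeneous equation never has to be solved. Both lemmas are standard
algebra, and our contribution is their use here. From \cite{Kow05} we keep
the expansion in $w$ and the resulting linear equation, the extraction of a
$K$-th root in Lemma \ref{lem:coordinates}, the comparison of the
coefficients of $\chi^0$ and $\chi^L$, and the deduction of Theorem
\ref{thm:applications}. The reduction to automorphisms is a familiar device,
used for instance in \cite{ELZ03}. No result of these papers is assumed. We
do not reprove the further information that Kowalski's computation yields
along the way, such as the invariance of the set of exceptional orders and
the bound on its size.

Like the original, our proof applies to formal hypersurfaces, and we give it
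in that generality. From now on $p=\hat p=0$.

\section{Preliminaries and basic definitions}

\subsection{Formal hypersurfaces and normal coordinates}

For a power series $h$, let $\bar h$ be the series with conjugate
coefficients. A \emph{formal real hypersurface} $(M,0)$ in $\C^2$ is given
by a series $\rho\in\C[[Z,\zeta]]$ with $\rho(0)=0$, $d\rho(0)\ne0$, and
$\bar\rho(\zeta,Z)=\rho(Z,\zeta)$. Any multiple of $\rho$ by a unit defines
the same hypersurface. An invertible formal mapping $H$ belongs to
$\F(M,0;\hat M,0)$ if $\rho$ divides $\hat\rho(H(Z),\bar H(\zeta))$.
Composites and inverses of formal equivalences are formal equivalences.

We say that $M$ is of \emph{$1$-infinite type} if, in some formal
coordinates $Z=(z,w)$, $\zeta=(\chi,\tau)$, it is defined by
\begin{equation}\label{eqn:real form}
  \frac{w-\tau}{2i}=\Theta\Big(z,\chi,\frac{w+\tau}{2}\Big),
\end{equation}
where $\Theta$ satisfies \eqref{eqn:Theta} and
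$\bar\Theta(\chi,z,s)=\Theta(z,\chi,s)$. We call such coordinates
\emph{normal}. By the Implicit Function Theorem, \eqref{eqn:real form} has a
unique solution $w$ without constant term. By \eqref{eqn:Theta}, this
solution reduces to $\tau$ when any one of $z$, $\chi$, $\tau$ is set equal
to zero. Thus $M$ is also defined by
\[
  w=\tau\,S(z,\chi,\tau),\qquad S(z,0,\tau)\equiv S(0,\chi,\tau)\equiv1 .
\]
Put $\theta:=\Theta_s(z,\chi,0)$ and $\sigma:=S(z,\chi,0)$. The coefficient
of $\tau$ in \eqref{eqn:real form} gives $\sigma-1=i\theta(\sigma+1)$, so
that
\[
  \sigma=\frac{1+i\theta}{1-i\theta}=e^{\phi},\qquad
  \phi:=2i\arctan\theta\not\equiv0 .
\]
The series $\phi$ satisfies
\begin{equation}\label{eqn:phi}
  \phi(z,0)\equiv\phi(0,\chi)\equiv0,\qquad
  \bar\phi(\chi,z)=-\phi(z,\chi).
\end{equation}
Write $\phi=\sum_j\phi_j(z)\chi^j$. Let $L$ be the least index with
$\phi_L\not\equiv0$, and let $K$ be the order of vanishing of $\phi_L$. By
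\eqref{eqn:phi}, both $K$ and $L$ are at least $1$.

\subsection{Statement of the result}

Let $k\ge1$. We call a complex-valued function on a set of invertible formal
mappings \emph{$k$-rational} if it has the form
\[
  H\mapsto P\big(j^k_0(H)\big)\big/q\big(j^k_0(H)\big)^{\ell}
\]
for some holomorphic polynomial $P$ and some integer $\ell\ge0$. The
$k$-rational functions on a given set form a $\C$-algebra. We shall prove
the following statement, which is \cite[Theorem 2.2]{Kow05} and has Theorem
\ref{thm:main} as a special case.

\begin{thm}\label{thm:formal}
For each formal real hypersurface $(M,0)$ of $1$-infinite type in $\C^2$
there is an integer $k\ge1$ such that, whenever $(\hat M,0)$ is formally
equivalent to $(M,0)$, every Taylor coefficient of $H$ is a $k$-rational
function of $H\in\F(M,0;\hat M,0)$.
\end{thm}

\section{Automorphisms along the complex hypersurface}

We begin by choosing coordinates in which all automorphisms are linear on
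$\{w=0\}$.

\begin{lem}\label{lem:coordinates}
There are normal coordinates for $M$ in which $\phi_L(z)=cz^K$, $c\neq0$.
\end{lem}

\begin{proof}
Starting from any normal coordinates, write $\phi_L=c\,h^K$ with
$h(z)=z+O(z^2)$. The coordinates $(h(z),w)$ are again normal, and in them
$\phi$ becomes
\[
  \phi\big(h^{-1}(z),\bar h^{\,-1}(\chi)\big)=cz^K\chi^L+O(\chi^{L+1}).
  \qedhere
\]
\end{proof}

These coordinates are fixed for the rest of the paper.

\begin{lem}\label{lem:order zero}
Every $H\in\Aut(M,0)$ has the form $H=(f,wg)$, where
\[
  f=\sum_{n\ge0}f_n(z)w^n,\qquad g=\sum_{n\ge0}g_n(z)w^n,\qquad
  f_0(z)=az,\qquad g_0(z)\equiv b,
\]
with $|a|=1$ and $b\in\R\setminus\{0\}$. Its Jacobian determinant at $0$ is
$ab$. Abbreviating $S(z,\chi,\tau)$ to $S$, we have
\begin{equation}\label{eqn:basic}
  S\,g(z,\tau S)=\bar g(\chi,\tau)\,
  S\big(f(z,\tau S),\,\bar f(\chi,\tau),\,\tau\bar g(\chi,\tau)\big).
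\end{equation}
\end{lem}

\begin{proof}
An invertible formal mapping $H=(f,G)$ lies in $\Aut(M,0)$ exactly when
\begin{equation}\label{eqn:mapping}
  G(z,\tau S)=\bar G(\chi,\tau)\,
  S\big(f(z,\tau S),\,\bar f(\chi,\tau),\,\bar G(\chi,\tau)\big).
\end{equation}
Taking $\chi=\tau=0$ gives $G(z,0)\equiv0$. Hence $G=wg$, and division by
$\tau$ gives \eqref{eqn:basic}. The Jacobian determinant at $0$ is then
$ab$, where $a:=f_0'(0)$ and $b:=g_0(0)$, so $a$ and $b$ are nonzero.

At $\tau=0$, identity \eqref{eqn:basic} reads
\[
  \sigma(z,\chi)\,g_0(z)
  =\bar{g_0}(\chi)\,\sigma\big(f_0(z),\bar{f_0}(\chi)\big).
\]
Taking $\chi=0$ gives $g_0(z)\equiv\bar b$, so $g_0$ is a real constant.
Canceling it, we obtain
\begin{equation}\label{eqn:invariance}
  \phi(z,\chi)=\phi\big(f_0(z),\bar{f_0}(\chi)\big).
\end{equation}
The coefficient of $\chi^L$ gives $z^K=\bar a^L f_0(z)^K$. The series
$f_0(z)/z$ therefore has constant $K$-th power, and so is constant. Thus
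$f_0(z)=az$ and $a^K\bar a^L=1$, whence $|a|=1$.
\end{proof}

\section{The linearized equation}

\subsection{Notation and results}

For $n\ge1$, $u,v\in\C[[z]]$, and $x,y\in\C[[\chi]]$, set
\[
  T_n(u,v,x,y):=\sigma^n\big(v(z)-u(z)\phi_z\big)
                -\big(y(\chi)+x(\chi)\phi_\chi\big)\in\C[[z,\chi]].
\]
The four arguments are independent, so $T_n$ is complex linear. Each Taylor
coefficient of $T_n(u,v,x,y)$ is a linear form in finitely many Taylor
coefficients of $u,v,x,y$. This operator governs the terms of order $n$ in
\eqref{eqn:basic}.

\begin{lem}\label{lem:order n}
Let $n\ge1$ and $H\in\Aut(M,0)$. Each Taylor coefficient of
\[
  b\;T_n\big(f_n/a,\;g_n/b,\;\bar{f_n}/\bar a,\;\bar{g_n}/b\big)
\]
is given by a polynomial, independent of $H$, in finitely many Taylor
coefficients of the series $f_j,g_j,\bar{f_j},\bar{g_j}$ with $j<n$.
\end{lem}

\begin{proof}
All series substituted in \eqref{eqn:basic} have zero constant term. Hence
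each Taylor coefficient of either side is a polynomial, depending only on
$S$, in the Taylor coefficients of $f,g,\bar f,\bar g$. In the coefficient
of $\tau^n$ only the $f_j,g_j,\bar{f_j},\bar{g_j}$ with $j\le n$ occur.
Those with $j=n$ contribute $\sigma^{n+1}g_n(z)$ on the left and, by
Taylor's formula,
\[
  \sigma(az,\bar a\chi)\,\bar{g_n}(\chi)
  +b\,\sigma_z(az,\bar a\chi)\,\sigma^nf_n(z)
  +b\,\sigma_\chi(az,\bar a\chi)\,\bar{f_n}(\chi)
\]
on the right. By \eqref{eqn:invariance} we have
$\sigma(az,\bar a\chi)=\sigma$, and differentiation gives
$\sigma_z(az,\bar a\chi)=\sigma\phi_z/a$ and
$\sigma_\chi(az,\bar a\chi)=\sigma\phi_\chi/\bar a$. The difference of the
two contributions is therefore $\sigma$ times the series in the statement.
Dividing by the unit $\sigma$ proves the lemma.
\end{proof}

The technical result on which everything rests is the following.

\begin{thm}\label{thm:kernel}
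The operators $T_n$ have these two properties.
\begin{enumerate}
\item[(i)] If $T_n(u,v,x,y)=0$ and $u(0)=u'(0)=v(0)=v'(0)=0$, then
$u$, $v$, $x$, and $y$ all vanish.
\item[(ii)] The set $\D:=\{n\ge1:\ker T_n\ne0\}$ is finite.
\end{enumerate}
\end{thm}

We shall see that Theorem \ref{thm:formal} holds with
\begin{equation}\label{eqn:k}
  k:=2+\max\D\quad\text{if }\D\ne\emptyset,\qquad
  k:=1\quad\text{if }\D=\emptyset .
\end{equation}

\subsection{Examples}

The following examples illustrate part (ii). They are not used in the
proofs.

\begin{example}
Let $M$ be given by $w=\bar w\,e^{i|z|^2}$, so that $\phi=iz\chi$. The
kernel of $T_n$ consists of the solutions of
\[
  e^{inz\chi}\big(v(z)-i\chi u(z)\big)=y(\chi)+iz\,x(\chi).
\]
The coefficients of $\chi^0,\chi^1$ and of $z^0,z^1$ show that $u,v,x,y$ are
polynomials. Since $e^{inz\chi}$ is not a rational function, they vanish.
Thus $\D=\emptyset$.
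\end{example}

\begin{example}
Fix $n\ge1$, and let $M$ be given by
$\Im w=(\Re w)\tan\big(\frac1n\arcsin|z|^2\big)$. For $n=2$ this is, up to
scaling, the hypersurface of \cite{Kow02}; see also \cite{Kow05} and
\cite{ELZ15} for examples of this kind. With $t=\arcsin(z\chi)$ we have
$n\phi=2it$ and $nz\phi_z=n\chi\phi_\chi=2i\tan t$, so
\[
  T_n(nz,2,n\chi,2)=2e^{2it}(1-i\tan t)-2(1+i\tan t)=0 .
\]
Thus $n\in\D$, and there is no bound for $\D$ valid for all $M$.
\end{example}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:kernel}}

We need one fact about powers of a series.

\begin{lem}\label{lem:powers}
Let $E\subset\C[[z,\chi]]$ be a finite-dimensional vector space, and let
$\sigma\in\C[[z,\chi]]$ be nonconstant. Then $E\cap\sigma^nE=\{0\}$ for all
sufficiently large $n$.
\end{lem}

\begin{proof}
The ring $\C[[z,\chi]]$ is a domain, and $\sigma-\lambda\ne0$ for every
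$\lambda\in\C$, so $\C[\sigma]$ is a polynomial ring in one variable. The
$\C[\sigma]$-module generated by $E$ is finitely generated and torsion-free,
hence free. Fix a basis of it. As $E$ is finite-dimensional, the coordinates
of its elements are polynomials in $\sigma$ of degree at most some fixed
$d$. But a nonzero element of $\sigma^nE$ has a coordinate of degree at
least $n$, so it does not lie in $E$ when $n>d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $(u,v,x,y)\in\ker T_n$, that is,
\begin{equation}\label{eqn:kernel}
  e^{n\phi}\,(v-u\phi_z)=y+x\phi_\chi .
\end{equation}
Conjugate the coefficients in this identity and interchange $z$ and $\chi$.
By \eqref{eqn:phi}, this replaces $\phi,\phi_z,\phi_\chi$ by
$-\phi,-\phi_\chi,-\phi_z$. It follows that the \emph{reflected} quadruple
$(\bar x,\bar y,\bar u,\bar v)$ also lies in $\ker T_n$.

Write $x=\sum x_j\chi^j$ and $y=\sum y_j\chi^j$. Since
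$\phi=\phi_L(z)\chi^L+O(\chi^{L+1})$, the coefficients of $\chi^0$ and
$\chi^L$ in \eqref{eqn:kernel} give
\begin{align}
  v&=y_0+x_0\,\phi_1,\label{eqn:v}\\
  \phi_L'\,u&=n\,\phi_L\,v-y_L-L\,x_1\,\phi_L-(L+1)\,x_0\,\phi_{L+1}.
  \label{eqn:u}
\end{align}
Here $\phi_L=cz^K$ and $\phi_L'\not\equiv0$, while $\phi_1\equiv0$ unless
$L=1$.

(i) By reflection, it is equivalent to show that the quadruple vanishes when
$x_0=x_1=y_0=y_1=0$. Under this assumption $y_L=0$ as well: if $L>1$, then
\eqref{eqn:v} for the reflected quadruple says that $y$ is constant. Now
\eqref{eqn:v} and \eqref{eqn:u} give $v=u=0$. The same two equations for the
reflected quadruple then give $y=x=0$.

(ii) By \eqref{eqn:v} and \eqref{eqn:u},
\[
  v\in\Span_\C\{1,z^K\},\qquad
  z^{K-1}u\in\Span_\C\{1,z^K,z^{2K},\phi_{L+1}\}.
\]
Hence $u$ and $v$ lie in a finite-dimensional space $U\subset\C[[z]]$ which
depends neither on $n$ nor on the quadruple. By reflection, $x$ and $y$ lie
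in $\bar U:=\{\bar h(\chi):h\in U\}$. Identity \eqref{eqn:kernel} now shows
that both $v-u\phi_z$ and $\sigma^n(v-u\phi_z)$ belong to the fixed
finite-dimensional space
\[
  E:=U+U\phi_z+\bar U+\bar U\phi_\chi .
\]
Since $\phi\not\equiv0$, the series $\sigma$ is nonconstant. By Lemma
\ref{lem:powers}, $v-u\phi_z=0$ as soon as $n$ exceeds a bound depending
only on $E$ and $\sigma$. Setting $\chi=0$ then gives $v=0$, and so $u=0$
because $\phi_z\not\equiv0$. By (i), the whole quadruple vanishes.
\end{proof}

The proof also gives a procedure for bounding $\D$. The restriction of $T_n$
to $U^2\times\bar U^2$ has a matrix with finitely many columns, and its
entries are polynomials in $n$, since the Taylor coefficients of $e^{n\phi}$
are. By (ii), a search through the maximal minors reaches one which is not
the zero polynomial, and $\D$ lies among its roots.

\subsection{The main results}

The next lemma converts uniqueness into formulas.

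\begin{lem}\label{lem:duality}
Consider a family of complex linear forms in unknowns $t_1,t_2,\dots$, each
form involving only finitely many of them. If the zero sequence is the only
complex sequence at which all the forms vanish, then each $t_i$ is a finite
linear combination of the forms.
\end{lem}

\begin{proof}
Otherwise the family spans a proper subspace of the vector space with basis
$t_1,t_2,\dots$, and so is annihilated by a nonzero linear functional
$\lambda$. All the forms then vanish at the nonzero sequence
$(\lambda(t_i))_{i\ge1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Define $k$ by \eqref{eqn:k}; it does not involve $\hat M$.

We first reduce to automorphisms. Let $A$ and $B$ be fixed invertible formal
mappings, and put $H^*=A\circ H\circ B$. For every $j$, the $j$-jets of $H$
and $H^*$ are holomorphic polynomials in each other, and the two Jacobian
determinants at $0$ differ by a fixed nonzero factor. The conclusion of the
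theorem is therefore unaffected by passing from $H$ to $H^*$. Composing with
the inverse of one element of $\F(M,0;\hat M,0)$ and changing coordinates,
we may assume that $\hat M=M$, given in the coordinates of Lemma
\ref{lem:coordinates}.

Let $\calR$ be the algebra of $k$-rational functions on $\Aut(M,0)$. By
Lemma \ref{lem:order zero}, it contains $a$, $b$, and $1/(ab)$. It therefore
contains $a^{\pm1}$, $b^{\pm1}$, and $\bar a^{\,\pm1}=a^{\mp1}$. We prove by
induction on $n$ that \emph{all Taylor coefficients of $f_n$, $g_n$,
$\bar{f_n}$, and $\bar{g_n}$, regarded as functions of $H$, belong to
$\calR$.} For $n=0$ the four series are $az$, $b$, $\bar a\chi$, and $b$, so
the assertion holds.

Let $n\ge1$, and consider the following linear forms in the Taylor
coefficients of an arbitrary quadruple $(u,v,x,y)$:
\begin{enumerate}
\item[(a)] the Taylor coefficients of $T_n(u,v,x,y)$;
\item[(b)] if $n\in\D$, also $u(0)$, $u'(0)$, $v(0)$, and $v'(0)$.
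\end{enumerate}
By the definition of $\D$ and Theorem \ref{thm:kernel}(i), they vanish
simultaneously only at the zero quadruple. By Lemma \ref{lem:duality}, each
Taylor coefficient of $u,v,x,y$ is a fixed finite linear combination of
them. Now evaluate at
\[
  (u,v,x,y)=\big(f_n/a,\;g_n/b,\;\bar{f_n}/\bar a,\;\bar{g_n}/b\big).
\]
The forms (a) become elements of $\calR$, by Lemma \ref{lem:order n} and the
inductive hypothesis. So do the forms (b): for $n\in\D$, the numbers
$f_n(0)$, $f_n'(0)$, $g_n(0)$, and $g_n'(0)$ are Taylor coefficients of
$H=(f,wg)$ of order at most $n+2\le k$. Hence every Taylor coefficient of
this quadruple lies in $\calR$. Multiplying its entries by $a$, $b$,
$\bar a$, and $b$ completes the induction, and with it the proof.
\end{proof}

Finally, we recall how the applications follow.

\begin{proof}[Proof of Theorem \ref{thm:applications}]
The argument applies equally to formal hypersurfaces. Injectivity is
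immediate from Theorem \ref{thm:formal}. For $\hat M=M$, in normal
coordinates, write the parametrization as $H=\Psi(\,\cdot\,;j^k_0(H))$ with
$\Psi(0;\Lambda)\equiv0$. A jet $\Lambda\in G^k(\C^2)_{0,0}$ comes from
$\Aut(M,0)$ exactly when $\Psi(\,\cdot\,;\Lambda)$ has $k$-jet $\Lambda$ and
satisfies \eqref{eqn:mapping}. On comparing Taylor coefficients and clearing
powers of $q(\Lambda)$ and its conjugate, these conditions become polynomial
equations in $\Lambda$ and $\bar\Lambda$. The subgroup $j^k_0(\Aut(M,0))$ is
thus real algebraic. In particular it is closed, and hence a Lie subgroup.
For general $\hat M$, the image of $\F(M,0;\hat M,0)$ is either empty or a
left translate of this subgroup.
\end{proof}

\end{document}
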